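\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A short proof of the infinite Lov\'asz--Cherkassky theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jo\'o extended the Lov\'asz--Cherkassky theorem on edge-disjoint $T$-paths to inner Eulerian graphs of any cardinality. We give a simpler proof, based on a parity lemma: if edge-disjoint $T$-paths cover all but one of the edges at a terminal, then all these edges can be covered. The lemma shortens the countable case, and it reduces the general case to the countable one by a single induction, without stationary sets, elementary submodels or singular compactness. We rely only on the Aharoni--Berger theorem and on Nash-Williams' cycle decomposition theorem, both of which the original proof also uses.
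\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
In an infinite graph, equality of two cardinals says little about a packing of paths. Erd\H{o}s therefore proposed a structural form of Menger's theorem, in which the separator picks exactly one element from each path. Aharoni and Berger \cite{AB} proved it for all graphs.

Jo\'o gave a structural form to the classical theorem of Lov\'asz and Cherkassky, which concerns paths among many terminals. He proved it first for countably many terminals \cite{JooCtbl} and then in general \cite{Joo}. Versions in which ends may serve as terminals appear in \cite{JJKKM} and \cite{AR}. As far as we know, the proof in \cite{Joo} has so far been the only proof of the general theorem. Our purpose is to simplify it.

\subsection{The main result}
Following \cite{Joo}, we call a graph $G=(V,E)$ with a specified set $T\subseteq V$ of at least two \emph{terminals} a \emph{grapht}. It is \emph{inner Eulerian} if no $Y\subseteq V\setminus T$ is left by a finite odd number of edges. A \emph{$T$-path} joins two different terminals and contains no further terminal.

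\begin{theorem}[Lov\'asz \cite{Lov}, Cherkassky \cite{Che}]
A finite inner Eulerian grapht has a system of edge-disjoint $T$-paths in which, for every $t\in T$, the number of paths ending at $t$ is the minimum size of a cut between $t$ and $T-t$.
\end{theorem}

We do not use this theorem. We prove its extension to all graphts.

\begin{theorem}[{Jo\'o \cite[Theorem 1.2]{Joo}}]\label{thm:main}
Let $G$ be an inner Eulerian grapht of any cardinality. Then there are a system $\cP$ of edge-disjoint $T$-paths and, for each $t\in T$, a cut between $t$ and $T-t$ that is formed by choosing exactly one edge from every path of $\cP$ ending at $t$.
\end{theorem}

\subsection{Comparison with the original proof}
We keep the three-step plan of \cite{Joo}. The first step contracts a set around each terminal and turns the problem into one of covering all edges at the terminals. This step is Jo\'o's, and we only give it a direct proof. The two hard steps change. In both, the work is now done by the Parity lemma (Lemma~\ref{lem:parity}).

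The second step cuts an uncountable grapht into smaller ones. The difficulty is that deleting an infinite set of edges may leave a terminal whose edges can no longer be covered. In \cite{Joo}, Fodor's lemma shows that this is avoided at closed unboundedly many terms of a chain of elementary submodels, and singular cardinals need a further construction. We show that it is avoided at \emph{every} term of an explicit chain of edge sets. The reason is that an extra edge from a terminal to a vertex that is infinitely edge-connected to $T$ creates no odd cut. By the Parity lemma such edges can be put back into a path-system, each at the cost of a countable rerouting. Regular and singular cardinals then need no separate treatment.

The third step is the countable case. Like Jo\'o, we use Lov\'asz's splitting off \cite{Lov} and induction on the length of one path. In \cite{Joo} this needs a lemma on deleting two edges, which rests on the lattice of Erd\H{o}s--Menger cuts and three auxiliary lemmas, and a round of contracting and lifting within the induction. Here one augmenting path argument deals with the first edge and the Parity lemma with the second.

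The Parity lemma is proved by iterating a rerouting step taken from the proof of \cite[Lemma 6.2]{Joo}, a lemma that also serves there to exclude a single uncovered edge. What is new is the direct formulation and its two applications. Other borrowed ideas are credited where they occur. Numbered references to \cite{Joo} follow the arXiv version.

\subsection{The structure of the paper}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prelim} states the two quoted theorems and proves the basic lemmas. Section~\ref{sec:linkage} derives Theorem~\ref{thm:main} from the Linkage theorem. Section~\ref{sec:uncountable} reduces the latter to its countable case, which is proved in Section~\ref{sec:countable} using only Section~\ref{sec:prelim}. We close with remarks in Section~\ref{sec:outlook}.

\section{Notation}\label{sec:notation}
We work in ZFC. Graphs may have parallel edges, and loops arising from contraction are deleted. Paths and cycles are finite, and two parallel edges form a cycle. A \emph{system} of paths or cycles is a set of pairwise edge-disjoint ones. We write $\delta_G(X)$, or $\delta(X)$, for the set of edges with exactly one end in $X$, and $\delta(t)$ for $\delta(\{t\})$. For $F\subseteq E$, the graphts $G\cap F$ and $G-F$ have edge sets $F$ and $E\setminus F$, and the same vertices and terminals as $G$. A \emph{$yT$-path} runs from a vertex $y\notin T$ to a terminal and contains no other terminal.

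Let $t\in T$. A \emph{$t$-path} is a $T$-path with end $t$, traversed starting from $t$. A \emph{linkage} of $t$ is a system of $t$-paths covering $\delta(t)$, and $t$ is \emph{linked} if it has one. A grapht is \emph{linkable} if all its terminals are linked. A \emph{perfect linkage} is a system of $T$-paths covering $\bigcup_{t\in T}\delta(t)$.

A \emph{$t$-set} is a set $X\subseteq V$ with $X\cap T=\{t\}$. The cut $\delta(X)$ is \emph{orthogonal} to a system of paths if it consists of exactly one edge from each of them. A \emph{boundary linkage} of $X$ is a system $\{Q_e: e\in\delta(X)\}$, where the path $Q_e$ enters $X$ by its first edge $e$ and then runs inside $X$ to $t$. If there is one, $X$ is \emph{boundary-linked}. This is the case whenever $\delta(X)$ is orthogonal to a system of $t$-paths, as their reversed initial segments show. A grapht is \emph{reduced} if, for every $t\in T$, the only boundary-linked $t$-set is $\{t\}$.

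For a $t$-set $X$, let $G_X$ be obtained by contracting $V\setminus X$ to one vertex $s$, with terminals $s$ and $t$. Boundary linkages of $X$ correspond to linkages of $s$ in $G_X$. If $G$ is inner Eulerian, then so is $G_X$.

\section{Preliminaries}\label{sec:prelim}

\begin{theorem}[Nash-Williams {\cite[Theorem 3]{NW}}]\label{thm:NW}
The edge set of a graph with no finite cut of odd size can be partitioned into cycles.
\end{theorem}

\begin{corollary}\label{cor:NW}
A grapht is inner Eulerian if and only if its edge set can be partitioned into cycles and $T$-paths. Deleting the edges of a $T$-path from an inner Eulerian grapht leaves it inner Eulerian.
\end{corollary}
\begin{proof}
For $Y\subseteq V\setminus T$, every cycle and every $T$-path has an even number of edges in $\delta(Y)$. This gives the ``if'' part and the last statement. For the ``only if'' part, take each edge between two terminals as a $T$-path, contract $T$ to a vertex and apply Theorem~\ref{thm:NW}.
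\end{proof}

\begin{theorem}[Aharoni and Berger \cite{AB}]\label{thm:AB}
For every terminal $t$ of a grapht there are a system $\cP$ of $t$-paths and a $t$-set $X$, inducing a connected subgraph, such that $\delta(X)$ is orthogonal to $\cP$.
\end{theorem}

This is the edge version of their theorem, applied to $t$ and $T-t$. It provides $\cP$ and a separating set $C$ consisting of one edge from each path. If $X$ is the vertex set of the component of $t$ in $G-C$, then $\delta(X)=C$.

The next lemma is the classical augmenting path argument (compare \cite[Section 3.3]{Die}).

\begin{lemma}\label{lem:aug}
Let $\cP$ be a system of $t$-paths. Then either $\delta(X)$ is orthogonal to $\cP$ for some $t$-set $X$, or some system of $t$-paths covers a proper superset of $\delta(t)\cap E(\cP)$ in $\delta(t)$.
\end{lemma}
\begin{proof}
Direct the paths of $\cP$ away from $t$. Let $X$ be the set of vertices that can be reached from $t$ if the edges of $\cP$ may be used only backwards. If $X$ is a $t$-set, then all edges of $\delta(X)$ lie on $\cP$ and point out of $X$, so $\delta(X)$ is orthogonal to $\cP$.

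Otherwise some $t$-path $W$ uses edges of $\cP$ only backwards. Its first and last edges are not in $E(\cP)$. Let $\cP'$ be the finite set of paths of $\cP$ sharing an edge with $W$. Direct each edge of $E(\cP')\mathbin{\triangle}E(W)$ as on its own path. In this finite digraph no edge enters $t$, no edge leaves another terminal, and each non-terminal has equal in- and out-degree. So it contains a system of $t$-paths covering its edges at $t$. Replace $\cP'$ by this system.
\end{proof}

\begin{lemma}[Parity lemma]\label{lem:parity}
Let $t$ be a terminal of an inner Eulerian grapht $G$. If a system of $t$-paths covers all edges of $\delta(t)$ with at most one exception, then $t$ is linked.
\end{lemma}
\begin{proof}
Let $\cP_0$ be the system. We may assume that it misses an edge $e_0\in\delta(t)$. Put $G_0:=G$. Suppose that $G_n$ is inner Eulerian and that $\cP_n$ is a system of $t$-paths in $G_n$ covering all of $\delta_{G_n}(t)$ except one edge $e_n=tx$.

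Let $U$ be the set of vertices reachable from $x$ in $G_n-e_n-E(\cP_n)$. In this graph $t$ is isolated, so $t\notin U$. The set $U$ meets $T\cup V(\cP_n)$, since otherwise $\delta_{G_n}(U)=\{e_n\}$ would be an odd cut with $U\subseteq V\setminus T$. Hence $G_n-E(\cP_n)$ contains a path $S$ that starts at $t$ with $e_n$, ends at a vertex $z\in T\cup V(\cP_n)$, and has no inner vertex in this set.

If $z\in T$, put $R_n:=S$ and stop. Otherwise $z$ is an inner vertex of some $P\in\cP_n$. Let $R_n$ be the $t$-path that follows $S$ to $z$ and then $P$ to its last vertex. Put $G_{n+1}:=G_n-E(R_n)$ and $\cP_{n+1}:=\cP_n-P$, and let $e_{n+1}$ be the first edge of $P$. By Corollary~\ref{cor:NW}, our assumptions hold for $n+1$.

Whether or not the process stops, the paths $R_n$ and the paths of $\cP_0$ that are never discarded are pairwise edge-disjoint. Every edge at $t$ either lies on a path that is never discarded, or is some $e_n$ and lies on $R_n$. So these paths form a linkage of $t$.
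\end{proof}

\section{From the Linkage theorem to the main result}\label{sec:linkage}
As in \cite{JooCtbl,Joo}, the heart of the matter is the following statement.

\begin{theorem}[Linkage theorem]\label{thm:linkage}
A linkable inner Eulerian grapht has a perfect linkage.
\end{theorem}

In this section we deduce Theorem~\ref{thm:main} from it. The contraction and the lifting below are those of \cite[Section 4]{Joo}, and the first lemma is the usual way of combining waves, as in \cite{AB}.

\begin{lemma}\label{lem:chain}
The union $X$ of a nonempty chain of boundary-linked $t$-sets is boundary-linked.
\end{lemma}
\begin{proof}
Passing to a cofinal subchain, we may assume that the chain is an increasing sequence $(X_\alpha)_{\alpha<\gamma}$. Fix boundary linkages $\{Q_{\alpha,e}:e\in\delta(X_\alpha)\}$. The \emph{rank} of $v\in X$ is the least $\alpha$ with $v\in X_\alpha$, and vertices outside $X$ have rank $\gamma$. Call an edge \emph{steep} if its ends have different ranks.

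Let $e$ be steep, and let $\alpha$ be the smaller rank of its ends. Then $e\in\delta(X_\alpha)$. Let $S_e$ be the part of $Q_{\alpha,e}$ that precedes its second steep edge $e'$; if there is no such edge, let $S_e:=Q_{\alpha,e}$. All vertices of $S_e$ but the first have rank $\alpha$, and $e'$ leads to a smaller rank. Each edge of $S_e-e$, and also $e'$, determines $\alpha$ as the maximum rank of its ends, and so determines $e$. Hence the paths $S_e$ are edge-disjoint and the map $e\mapsto e'$ is injective. No edge of $\delta(X)$ is in its image.

For $e\in\delta(X)$, concatenate $S_e,S_{e'},S_{e''},\dots$. The ranks decrease, so we reach $t$ after finitely many steps. The resulting paths form a boundary linkage of $X$.
\end{proof}

Given a family $\cF=(X_t)_{t\in T}$ of disjoint $t$-sets, let $G/\cF$ arise by contracting each $X_t$ to $t$. If $G$ is inner Eulerian, then so is $G/\cF$.

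\begin{lemma}\label{lem:contract}
Every grapht $G$ has a family $\cF=(X_t)_{t\in T}$ of disjoint boundary-linked $t$-sets such that $G/\cF$ is reduced and linkable.
\end{lemma}
\begin{proof}
The sets $\{t\}$ form a family of disjoint boundary-linked $t$-sets. By Lemma~\ref{lem:chain} and Zorn's lemma there is such a family $\cF$ that is maximal under coordinatewise inclusion. Let $Y$ be a boundary-linked $t$-set of $G/\cF$. Prolonging the paths of its boundary linkage along a boundary linkage of $X_t$ shows that $Y\cup X_t$ is boundary-linked in $G$. By maximality $Y=\{t\}$, so $G/\cF$ is reduced. In particular, the set that Theorem~\ref{thm:AB} provides for $t$ in $G/\cF$ is $\{t\}$, which means that $t$ is linked there.
\end{proof}

\begin{observation}[Lifting]\label{obs:lift}
Let $\cF=(X_t)_{t\in T}$ be a family of disjoint $t$-sets with boundary linkages $\cQ_t$, and suppose that $G/\cF$ has a perfect linkage. Then $G$ has a system $\cP$ of $T$-paths such that, for every $t\in T$, the cut $\delta(X_t)$ is orthogonal to the set of paths of $\cP$ ending at $t$, and $E(\cQ_t)\subseteq E(\cP)$.
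\end{observation}
\begin{proof}
Prolong each path of the perfect linkage at both ends: if it ends at $t$ with the edge $e\in\delta_G(X_t)$, continue along the path of $\cQ_t$ that starts with $e$. The results are edge-disjoint $T$-paths of $G$. Each edge of $\delta_G(X_t)$, and hence each path of $\cQ_t$, is used by exactly one of them. A path ending at $t$ has just one edge in $\delta_G(X_t)$, and the other paths have none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:linkage}]
Take $\cF$ from Lemma~\ref{lem:contract}. Then $G/\cF$ is linkable and inner Eulerian, so it has a perfect linkage. Apply Observation~\ref{obs:lift}.
\end{proof}

\section{Reduction to countably many edges}\label{sec:uncountable}
Throughout this section we assume Theorem~\ref{thm:linkage} for graphts with countably many edges.

\subsection{Blocks}
We use a closure argument from \cite{JooCtbl}. Suppose that countably many systems of paths and cycles are given. Consider the smallest equivalence relation on $E$ in which any two edges of the same path or cycle are equivalent, and call its classes the \emph{blocks} of these systems. Every edge lies on only countably many of the given finite subgraphs, so \emph{all blocks are countable}.

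\begin{corollary}\label{cor:ctblT}
Theorem~\ref{thm:linkage} holds if $T$ is countable.
\end{corollary}
\begin{proof}
Take a partition of $E$ into cycles and $T$-paths, and a linkage of each terminal. For every block $K$ of these systems, $G\cap K$ is inner Eulerian and linkable, so it has a perfect linkage. The union of these is a perfect linkage of $G$.
\end{proof}

We need only the case $|T|=2$, which also follows from the infinite version of Pym's theorem \cite{DT}.

\subsection{Deletions that preserve linkability}
The next lemma takes the place of the stationary set argument of \cite[Lemma 5.4]{Joo}.

\begin{lemma}\label{lem:delete}
Let $G$ be a reduced grapht, $\mu$ an infinite cardinal, and $F$ a set of at most $\mu$ edges such that $G-F$ is inner Eulerian. Suppose that for every non-terminal end $y$ of an edge of $F$,
\begin{equation}\tag{$*$}\label{eq:star}
G-F\text{ has either no $yT$-path or more than $\mu$ edge-disjoint $yT$-paths.}
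\end{equation}
Then $G-F$ is linkable.
\end{lemma}
\begin{proof}
Let $t\in T$, and apply Theorem~\ref{thm:AB} in $G-F$ to obtain $\cP$ and $X$. We show that $X$ is boundary-linked in $G$. Since $G$ is reduced, this gives $X=\{t\}$, and then $\cP$ is a linkage of $t$ in $G-F$.

Let $H:=(G-F)_X$, with terminals $s$ and $t$. It is inner Eulerian, and $\cP$ yields a linkage $\cQ$ of $s$ in $H$. We must link $s$ in $G_X$, where it has the additional edges $F\cap\delta_G(X)$. Those that end at $t$ are $s$-paths by themselves. Let $F'$ be the set of the others, and for $f\in F'$ let $y_f\in X-t$ be the end of $f$ in $X$. Since $X$ is connected in $G-F$, the second alternative of \eqref{eq:star} holds for $y_f$. Hence $H$ contains more than $\mu$ edge-disjoint paths from $y_f$ to $\{s,t\}$.

Fix a partition of $E(H)$ into cycles and $s$--$t$ paths, and consider the blocks of this partition and $\cQ$. We choose disjoint countable unions of blocks $K_f$, for $f\in F'$, such that $K_f$ contains infinitely many edge-disjoint paths from $y_f$ to $\{s,t\}$. This is done along a well-order of $F'$. The sets chosen before $K_f$ have at most $\mu$ edges in total, so we can pick $\aleph_0$ edge-disjoint paths from $y_f$ to $\{s,t\}$ avoiding them. Let $K_f$ be the union of the blocks that meet these paths.

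The grapht $H_f:=G_X\cap(K_f+f)$ is inner Eulerian. Indeed, let $Y\subseteq X-t$ have a finite cut in $H_f$. Then $y_f\notin Y$, so $f$ is not in this cut. The cut is therefore even, because $K_f$ is an edge-disjoint union of cycles and $s$--$t$ paths. The paths of $\cQ$ within $K_f$ cover all edges at $s$ in $H_f$ except $f$. By the Parity lemma, $s$ has a linkage in $H_f$.

These linkages, the paths of $\cQ$ outside all the sets $K_f$, and the edges of $F$ between $s$ and $t$ together form a linkage of $s$ in $G_X$.
\end{proof}

\subsection{The induction}
To obtain \eqref{eq:star}, we close edge sets under maximal systems of paths. Closures of this kind are familiar from work on Nash-Williams' theorem, see \cite{Lav,Sou}.

\begin{lemma}\label{lem:layers}
Let $G$ be a reduced inner Eulerian grapht with $\kappa>\aleph_0$ edges. Then $E$ can be partitioned into sets $L$ of size less than $\kappa$ such that each $G\cap L$ is inner Eulerian and linkable.
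\end{lemma}
\begin{proof}
Write $E=\{e_\alpha:\alpha<\kappa\}$ and fix a partition $\cA$ of $E$ into cycles and $T$-paths. For each $y\in V\setminus T$ fix an inclusion-maximal system $\{N_{y,\xi}:\xi<\lambda_y\}$ of $yT$-paths, enumerated without repetition by its cardinality $\lambda_y$. For $\alpha<\kappa$ put $\mu_\alpha:=|\omega+\alpha|<\kappa$. Call $F\subseteq E$ \emph{$\alpha$-closed} if
\begin{enumerate}[label=(\roman*)]
\item $F$ is a union of members of $\cA$, and
\item $E(N_{y,\xi})\subseteq F$ whenever $y\notin T$ is an end of an edge of $F$ and $\xi<\min\{\lambda_y,\omega+\alpha\}$.
\end{enumerate}

If $F$ is $\alpha$-closed and $|F|\le\mu_\alpha$, then $G-F$ is linkable. To see this, we apply Lemma~\ref{lem:delete} with $\mu=\mu_\alpha$. By (i), $G-F$ is inner Eulerian. Let $y$ be as in (ii). If $\lambda_y\le\mu_\alpha$, then $F$ contains all the paths $N_{y,\xi}$, so by maximality $G-F$ has no $yT$-path. If $\lambda_y>\mu_\alpha$, then more than $\mu_\alpha$ of these paths avoid $F$. Thus \eqref{eq:star} holds.

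We now define an increasing sequence $(F_\alpha)_{\alpha<\kappa}$ in which $F_\alpha$ is $\alpha$-closed and $|F_\alpha|\le\mu_\alpha$. Let $F_0:=\emptyset$. At limits take unions, which preserves both requirements. Given $F_\alpha$, choose a linkage $\cP_t$ in $G-F_\alpha$ for every $t\in T$. Let $F_{\alpha+1}$ be the smallest $(\alpha+1)$-closed superset of $F_\alpha+e_\alpha$ that also satisfies
\begin{enumerate}[label=(\roman*),start=3]
\item if the first edge of a path $P\in\cP_t$ is in $F_{\alpha+1}$, then $E(P)\subseteq F_{\alpha+1}$.
\end{enumerate}
Under (i)--(iii), each edge forces at most $\mu_\alpha$ further edges into the set. Closing up in $\omega$ steps therefore gives $|F_{\alpha+1}|\le\mu_\alpha$.

The sets $L_\alpha:=F_{\alpha+1}\setminus F_\alpha$ partition $E$. Each $G\cap L_\alpha$ is inner Eulerian by (i) and linkable by (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linkage} from its countable case]
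We use induction on $\kappa=|E|$, and may assume that $\kappa>\aleph_0$. Take $\cF=(X_t)_{t\in T}$ from Lemma~\ref{lem:contract}. Then $G/\cF$ has a perfect linkage. If it has fewer than $\kappa$ edges, this is the induction hypothesis. Otherwise apply the induction hypothesis to each part given by Lemma~\ref{lem:layers}, and take the union.

Both terminals of $G_{X_t}$ are linked, since $X_t$ is boundary-linked and the paths of a linkage of $t$ can be cut off where they first leave $X_t$. By Corollary~\ref{cor:ctblT}, $G_{X_t}$ has a perfect linkage. In other words, $X_t$ has a boundary linkage $\cQ_t$ that covers $\delta_G(t)$. With these boundary linkages, Observation~\ref{obs:lift} gives a perfect linkage of $G$.
\end{proof}

\section{The countable case}\label{sec:countable}
The statement of the following lemma is due to Jo\'o \cite{JooCtbl}. The cut in Case~1 of our proof corresponds to the tight cuts of \cite[Lemma 3.8]{Joo}.

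\begin{lemma}\label{lem:onepath}
Let $G$ be a linkable inner Eulerian grapht, $s\in T$ and $e\in\delta(s)$. Then $e$ lies on a $T$-path $P$ such that $G-E(P)$ is linkable.
\end{lemma}
\begin{proof}
Take a linkage $\cP_s$ of $s$, and let $\ell$ be the length of its path through $e$. We use induction on $\ell$, for all graphts simultaneously. If $\ell=1$, then $e$ is a $T$-path and lies on no other one, so we can take $P=e$. Otherwise let the path begin with the edges $e=sv$ and $f=vw$. Here $v\notin T$ and $w\ne s$.

\smallskip
\emph{Case 1: some $t\in T-s$ is not linked in $G-e$.}
Let $\cP_t$ be a linkage of $t$ in $G$. One of its paths, say $P$, uses $e$, necessarily as its last edge. In $G-e$, the system $\cP_t-P$ misses just one edge at $t$, and no system of $t$-paths covers them all. By Lemma~\ref{lem:aug}, there is a $t$-set $X$ such that $\delta_{G-e}(X)$ is orthogonal to $\cP_t-P$. The path $P-e$ has no edge in this cut, so it stays inside $X$. In particular $v\in X$. In $G-E(P)$, the system $\cP_t-P$ links $t$ and provides a boundary linkage $\cQ$ of $X$.

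Now let $u\in T-t$ and take a linkage of $u$ in $G$. If $u=s$, discard the path that starts with $e$. Each remaining path avoids $E(P)$ up to and including its first edge in $\delta_G(X)$, if it has one, and entirely if it has none. This is because $P-e$ lies inside $X$, and $e$ can occur only as a last edge, traversed from $v\in X$. Redirect every path that enters $X$ along $\cQ$, from its first edge in $\delta_G(X)$ on. The result is a linkage of $u$ in $G-E(P)$. So $P$ is as required.

\smallskip
\emph{Case 2: every $t\in T-s$ is linked in $G-e$.}
Let $G'$ arise from $G-e-f$ by adding a new edge $h=sw$. For any vertex set, the number of edges among $e,f$ that leave it is odd exactly if $h$ leaves it. So $G'$ is inner Eulerian. Replacing $e$ and $f$ by $h$ in $\cP_s$ gives a linkage of $s$ in $G'$ whose path through $h$ has length $\ell-1$.

For $t\in T-s$, take a linkage of $t$ in $G-e$ and discard its path through $f$, if there is one. The remaining paths lie in $G'$ and miss at most one edge of $\delta_{G'}(t)$: the edge $h$ if $w=t$, and the first edge of the discarded path otherwise. By the Parity lemma, $t$ is linked in $G'$.

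By induction, $h$ lies on an $s$-path $P'$ of $G'$ such that $G'-E(P')$ is linkable. If $v\notin V(P')$, obtain $P$ from $P'$ by replacing $h$ with $e$ and $f$. Otherwise let $P$ consist of $e$ and the part of $P'$ from $v$ on. In both cases $P$ is a $T$-path of $G$ through $e$, and $G-E(P)$ consists of $G'-E(P')$ and possibly some further edges with no end in $T$. Hence $G-E(P)$ is linkable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linkage} for countable $E$]
List the edges incident with terminals in a sequence of length at most $\omega$. Repeatedly apply Lemma~\ref{lem:onepath} to the first listed edge that is still present, and delete the edges of the path obtained. After each step the grapht is linkable, and it is inner Eulerian by Corollary~\ref{cor:NW}. The deleted paths form a perfect linkage.
\end{proof}

This completes the proofs of Theorems~\ref{thm:linkage} and~\ref{thm:main}.

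\section{Outlook}\label{sec:outlook}
The Aharoni--Berger theorem enters only in Lemmas~\ref{lem:contract} and~\ref{lem:delete}. In particular, Corollary~\ref{cor:ctblT} does not depend on it.

Jo\'o \cite{JooCtbl} conjectured that every graph, inner Eulerian or not, has a strongly maximal system of edge-disjoint $T$-paths. Our method does not settle this. Without the Eulerian hypothesis the Parity lemma already fails for $T=\{s,t\}$ and one further vertex, joined to $t$ by two edges and to $s$ by one. It would be interesting to find a substitute for the lemma that accounts for odd cuts.

\end{document}
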